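\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\date{}

\begin{document}

\begin{center}
{\Large\bf Killing vectors of all heavenly metrics\\
linearized by translational partner symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
Malykh, Nutku and Sheftel obtained heavenly metrics from linear systems of equations and asserted that certain sums of exponentials give metrics without Killing vectors. We give a necessary and sufficient condition for the existence of a Killing vector which applies to every holomorphic or smooth solution of these systems. Apart from special solutions, characterized by one algebraic relation, every Killing vector is an affine symmetry of the solution. The exception cannot be omitted. As an application, a finite sum of plane waves has no Killing vectors if four of its profiles are transcendental or six are not rational, and both numbers are optimal.

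\section{Introduction}

Pleba\'nski \cite{pleb} reduced the anti-self-dual vacuum Einstein equations to either one of his two heavenly equations. Most explicit solutions come from symmetry reduction and therefore have Killing vectors, whereas the Ricci-flat metrics on $K3$ have none. Malykh, Nutku and Sheftel introduced partner symmetries in order to avoid such a reduction \cite{mns03}. In \cite{mns} they linearized a class of solutions of the hyperbolic complex Monge-Amp\`ere equation ($HCMA$) and of the second heavenly equation. Theorems 2 and 3 of that paper assert that a sum of exponentials with four independent exponents gives a metric without Killing vectors. St\c{e}pie\'n \cite{step} replaced the exponentials by more general functions, and other families were constructed in \cite{mns07,sm}.

These works deal with particular solutions. Moreover, the argument of \cite{mns} rests on the remark that a solution without functional freedom cannot satisfy one more first-order equation. That equation contains unknown functions, and the same remark would apply to the solution (\ref{pentagon}) below, whose metric does have a Killing vector.

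Here we treat all solutions of the linear systems. The four coordinates are the coefficients of a cubic $Q(\lambda)$, and the parallel two-forms are the coefficients of a quadratic $\Omega(\lambda)$. We call a solution {\it special of degree $k$} if on some open set
\begin{equation}
dP\wedge dQ=W\,\Omega,\qquad W^2=R(\lambda,Q,P).
\label{special}
\end{equation}
In this formula $P$ and $W\ne0$ are polynomials in $\lambda$ of degrees at most $k$ and $k+1$, whose coefficients are functions of the coordinates. The polynomial $R$ has constant coefficients and weight at most $2k+2$, where $\lambda,Q,P$ have weights $1,3,k$.

Our main result is theorem \ref{th-main}. A Killing vector preserving $\Omega$ exists exactly when the solution is special of degree one or two. If the solution is not special of degree at most three, all Killing vectors are affine, and they are found from linear equations for eight constants. In the remaining case they act affinely on $Q$ and at most two further cubics.

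The cubic $Q$ is a Killing spinor of valence three. The metrics therefore belong to the class described by Dunajski and Mason \cite{dm}, which is related to the generalized Legendre transform \cite{ir,biel}. Our task is to find out when there is a second Killing spinor. The dimension bound and the algebraic model that we use go back to Hartshorne \cite{hart} and, for twistor spaces, to Verbitsky \cite{verb}. Lifting sections from a curve by vanishing theorems is a standard device of adjunction theory \cite{bs}. What is new is that here they force the relation (\ref{special}).

In section \ref{sec-lin} we bring the systems of \cite{mns} to a common form. Section \ref{sec-spin} collects the properties of Killing spinors. In section \ref{sec-rel} we derive (\ref{special}) for a second Killing spinor of any valence, and in section \ref{sec-kill} we determine the Killing vectors. Plane waves are treated in section \ref{sec-waves}.

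\section{Common form of the linear systems and heavenly metrics}
\label{sec-lin}

Let $M$ be a domain in $\C^4$, with holomorphic functions, or in a real form of $\C^4$, with smooth complex-valued functions. Vector fields have complex coefficients, which does not affect the existence of Killing vectors of a real metric. The coordinates are $t_0,\dots,t_3$, and
\[ Q(\lambda)=t_0+t_1\lambda+t_2\lambda^2+t_3\lambda^3,\qquad \partial_i=\partial/\partial t_i . \]
The differential $d$ on $M$ treats $\lambda$ as a parameter. We study the solutions $m=(m_0,m_1,m_2)$ of
\begin{equation}
\partial_{i+1}m_j=\partial_im_{j+1}\quad(i=0,1,2;\ j=0,1),\qquad \Delta=m_0m_2-m_1^2\ne0.
\label{system}
\end{equation}
Each of them defines the metric
\begin{equation}
g=e^1\tilde e^2-e^2\tilde e^1,
\label{metric}
\end{equation}
where $\tilde e^1=m_0dt_0+m_1dt_1+m_2dt_2$, $\tilde e^2=dt_3$ and
\[ e^1=m_1dt_0+m_2dt_1+\frac{m_1m_2\tilde e^1+m_2^3dt_3}{\Delta},\qquad
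e^2=dt_2-\frac{m_0\tilde e^1+m_1m_2dt_3}{\Delta}. \]

For the second heavenly equation, the two systems in section 6 of \cite{mns} are
\[ u_{rr}-u_{xt}+\epsilon u_{rt}=0,\quad u_{rx}+u_{tz}+\epsilon u_{xt}=0,\quad u_{xx}+u_{rz}=0\qquad(\epsilon=0,1). \]
We define $t_i$ by $Q=t+(\lambda-\epsilon)(r+x\lambda-z\lambda^2)$ and put $m_j=\partial_0\partial_ju$.

For $HCMA$, the substitution $p+h(z^2)\mapsto p$ removes the function $h$ from the translational system in section 4 of \cite{mns} and leaves
\[ v_{\bar p\bar p}-v_{p\bar p}+iv_{p\bar2}=0,\quad v_{pp}-v_{p\bar p}-iv_{\bar p2}=0,\quad v_{2\bar2}=2v_{p\bar p}-v_{pp}-v_{\bar p\bar p}. \]
We put $p=t_2+t_3$, $z^2=it_3$, $\bar p=t_0+t_1$, $\bar z^2=-it_0$ and $m=(v_{\bar p\bar p},v_{p\bar p},v_{pp})$. The exponential sums obtained in \cite{mns} from the dilatational symmetry solve the translational system after a constant rotation of $z^2$, so they are included.

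In all cases the equations now say that the derivative $\partial_i\partial_j$ of the potential depends only on $i+j$. Hence $m$ solves (\ref{system}), and direct substitution turns the Legendre transformed metrics of \cite{mns} into (\ref{metric}).

Put $\sigma^A=e^A+\lambda\tilde e^A$, and regard $m$ as the linear functional on quadratics in $\zeta$ with $m[\zeta^j]=m_j$. Comparison of coefficients gives
\begin{equation}
\Omega(\lambda):=\sigma^1\wedge\sigma^2=m[\beta],\qquad \beta=\frac{dQ(\zeta)\wedge dQ(\lambda)}{\lambda-\zeta}.
\label{Omega}
\end{equation}
The linear equations (\ref{system}) are equivalent to $d\Omega=0$. As usual \cite{pleb,dm}, the three coefficients of $\Omega$ are then parallel, span the self-dual two-forms and determine $g$.

\section{Killing spinors and their brackets}
\label{sec-spin}

\subsection{Algebra of Killing spinors}

Let $A_k$ be the space of polynomials $f$ in $\lambda$ of degree at most $k$, whose coefficients are functions on $M$, such that
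\begin{equation}
df\wedge\Omega=0.
\label{spinor}
\end{equation}
These are the Killing spinors of valence $k$ \cite{dm}. Those with constant coefficients form a subspace $S_k$. We view $f$ as a section of $\OO(k)$ over $\PP^1$, so its value at $\lambda=\infty$ is the coefficient of $\lambda^k$. We give $\lambda$ weight one and elements of $A_k$ weight $k$. A polynomial of weight at most $k$ is identified with the corresponding weighted homogeneous form.

By (\ref{Omega}), $Q\in A_3$. Let $B_k\subset A_k$ consist of the polynomials in $\lambda,Q$ of weight at most $k$. Thus $B_k=S_k$ for $k\le2$, and $B_3=S_3\oplus\C Q$.

Equation (\ref{spinor}) means that $df=f_1\sigma^1+f_2\sigma^2$ with $f_1,f_2$ of degree at most $k-1$. In particular $A_0=\C$. For $f\in A_k$ and $h\in A_l$, the formula
\[ df\wedge dh=\{f,h\}\,\Omega \]
defines a polynomial $\{f,h\}$, and applying $d$ shows that $\{f,h\}\in A_{k+l-2}$. The derivation $Df=\{f,Q\}$ maps $A_k$ to $A_{k+1}$.

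Freeze the coefficients of (\ref{spinor}) at a point. The solutions that are homogeneous of degree $j$ in the coordinates are then forms of degree $j$ in the two linear functions $\sigma^1(\lambda),\sigma^2(\lambda)$, with coefficients in $S_{k-j}$. There are none for $j>k$. So (\ref{spinor}) is of finite type, a solution is determined by its $k$-jet at any point, and
\begin{equation}
\dim A_k\le\sum_{j=0}^k(j+1)(k-j+1)=\binom{k+3}{3}.
\label{dim}
\end{equation}
Consequently $\bigcup_kA_k$ is an integral domain, and restriction to a subdomain is injective. The number of monomials of weight at most $k$ in four variables grows like $k^4$. Hence {\it $\lambda$ and any three Killing spinors are algebraically dependent}. On the other hand, $\lambda,f,h$ are algebraically independent if $\{f,h\}\ne0$.

Suppose that $h\in A_l$ and that $dh$ has no zeros on $M\times\PP^1$. If $f\in A_k$ and $\{f,h\}=0$, then $df=f_1dh$ with $f_1$ of degree at most $k-l$, and $df_1\wedge dh=0$. By induction on $k$, $f$ is a polynomial in $\lambda,h$ of weight at most $k$. For $h=Q$ this gives
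\begin{equation}
A_k\cap\ker D=B_k.
\label{kernel}
\end{equation}

\subsection{Action of Killing vectors}
\label{sec-action}

An element $a\in S_2\cong sl_2$ acts on polynomials of degree at most $k$ by $\rho_k(a)f=af'-\frac k2a'f$, where the prime is $\partial/\partial\lambda$. A Killing vector acts on the parallel self-dual forms by an infinitesimal rotation. Since $\Omega$ determines $g$, a vector field $\xi$ is Killing if and only if
\begin{equation}
\LL_\xi\Omega=\rho_2(a)\Omega\quad\hbox{for some }a\in S_2.
\label{killing}
\end{equation}
Let $\KK$ act as $\LL_\xi-\rho_k(a)$ on objects of weight $k$. It obeys the Leibniz rule and commutes with $d$, and (\ref{killing}) reads $\KK\Omega=0$. For a Killing vector, therefore,
\begin{equation}
\KK A_k\subset A_k,\qquad \KK\{f,h\}=\{\KK f,h\}+\{f,\KK h\}.
\label{deriv}
\end{equation}

The Killing vector is {\it triholomorphic} if $a=0$. In that case $\iota_\xi\Omega=dw$ locally, and $w\in A_2$ because $\Omega\wedge\Omega=0$. Conversely, if $w\in A_2$ and $dw=w_1\sigma^1+w_2\sigma^2$, the equations $\sigma^1(\xi)=w_2$, $\sigma^2(\xi)=-w_1$ define a vector field with $\iota_\xi\Omega=dw$. Locally, then, triholomorphic Killing vectors correspond bijectively to the elements of $A_2/S_2$.

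\section{Algebraic relation for a second Killing spinor}
\label{sec-rel}

Assume that $A_k\ne B_k$ on some subdomain for some $k$. Take the least such $k$ and let $M$ be such a subdomain. Then
\begin{equation}
A_j=B_j\quad\hbox{for }j<k\hbox{ on every subdomain of }M.
\label{minimal}
\end{equation}
We shall find $P\in A_k\setminus B_k$ satisfying (\ref{special}). For any $P\in A_k\setminus B_k$ we write $W=DP$, which is non-zero by (\ref{kernel}).

\subsection{Case of valence one}

For $P\in A_1$ put $\delta=\{P,\cdot\}$. Then $\delta^3Q\in A_0=\C$ is a homogeneous cubic function of $P\in A_1/S_1$. It has a non-trivial zero if this space has dimension at least two. If the dimension is one, then $\delta^2Q\in\C P+S_1$ and again $\delta^3Q=0$.

Choose $P\notin S_1$ with $\delta^3Q=0$. Since $W=\delta Q$, both $\delta^2Q$ and $W^2-2Q\,\delta^2Q$ are annihilated by $\delta$. The coefficients of $dP$ with respect to $\sigma^1,\sigma^2$ do not depend on $\lambda$, so over a subdomain $dP$ has no zeros. Our two expressions are therefore polynomials in $\lambda,P$ of weights at most $1$ and $4$. This gives (\ref{special}).

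\subsection{Projective model}
\label{sec-model}

Now let $k\ge2$ and let $P\in A_k\setminus B_k$ be arbitrary. By (\ref{dim}), the field $\FF$ generated by $A_{k+1}$ is a finite extension of $\C(\lambda,Q,P)$. We denote its degree by $d_P$.

Choose a smooth projective threefold $Y$ with function field $\FF$ such that $\lambda$, $W$ and $W/\lambda^{k+1}$ are morphisms to $\PP^1$ and $[1:\lambda^{3k}:Q^k:P^3]$ is a morphism to $\PP^3$. Let $F$ be the polar divisor of $\lambda$, and let $3kH$ be the pull-back of the plane on which the first coordinate of $\PP^3$ vanishes. Then $H$ is a nef and big $\mathbb Q$-divisor, and $H=F+E$ with $E\ge0$. After further blowing up, $H$ and the polar divisor of $W$ together have simple normal crossing support.

The support of $E$ is the preimage of the line on which the first two coordinates vanish. Thus $(\lambda,Q,P)$ defines a proper, generically finite morphism of degree $d_P$
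\[ Y\setminus E\to X,\qquad X=\hbox{total space of }\OO(3)\oplus\OO(k). \]
Throughout, $G$ is either zero or a component of the polar divisor of $W$ whose image in $X$ is a surface not contained in a fibre.

The Killing spinors define a map $\phi:M\times\PP^1\to Y$ after we shrink $M$, keeping $\FF$ fixed. To see this, map $M$ to an affine space by the coefficients of a basis of $A_{k+1}$. Shrink $M$ until the Zariski closure $V$ of its image is minimal, and hence irreducible. The inclusion $\FF\subset\C(V)(\lambda)$ gives a rational map from $V\times\PP^1$ to $Y$. Over the smooth part of $V$ its indeterminacy has codimension at least two, so it is a morphism over a dense Zariski open subset of $V$.

The image of $\phi$ misses $E$ and $G$. Indeed, $Q$, $P$ and $W$ are finite sections of $\OO(3)$, $\OO(k)$ and $\OO(k+1)$ on $M\times\PP^1$, while one of them is infinite at each point of $E\cup G$. We draw three conclusions.

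(i) A section of $\OO_Y(\lfloor H\rfloor)$ pulls back to a polynomial of degree at most one satisfying (\ref{spinor}). By (\ref{minimal}) it lies in $S_1$.

(ii) A section $h\,d\lambda\wedge dP\wedge dQ$ of $\OO_Y(K_Y+G+\lceil(k+3)H\rceil)$ pulls back to $hW\,d\lambda\wedge\Omega$. This form is regular except for a pole of order at most $k+3$ at $\lambda=\infty$. The form $d\lambda\wedge\Omega$ has no zeros and has a pole of order four there. Hence $hW\in A_{k-1}=B_{k-1}$.

(iii) Along a line $\{t\}\times\PP^1$, the pull-back of a holomorphic one-form on $Y$ is a section of $\OO(-2)\oplus\OO^4$, that is, a covector on $M$ independent of $\lambda$. It lies in the span of $\sigma^1(\lambda),\sigma^2(\lambda)$ for all $\lambda$, so it vanishes. Since $W\ne0$, the one-form itself vanishes. Thus $H^1(Y,\OO_Y)=0$.

\subsection{Restriction to a curve}
\label{sec-curve}

We use the Kawamata-Viehweg theorem \cite[Theorem 1-2-3]{kmm}: if $N$ is a nef and big $\mathbb Q$-divisor on a smooth complex projective variety $Z$, and its fractional part has simple normal crossing support, then $H^i(K_Z+\lceil N\rceil)=0$ for $i>0$. Dually, $H^i(\lfloor-N\rfloor)=0$ for $i<\dim Z$.

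For general $p\in S_3$ and $q\in S_k$, let $C\subset Y\setminus E$ be the preimage of the section $Q=p$, $P=q$ of $X$. By Bertini's theorem $C$ is a smooth complete curve, and it has degree $d_P$ over $\PP^1$. Let $L_j$ be either of the families of sheaves
\[ \OO_Y(\lfloor jH\rfloor),\qquad \OO_Y(K_Y+G+\lceil jH\rceil). \]
Multiplication by $Q-p$ and $P-q$ gives the complex
\begin{equation}
0\to L_{j-k-3}\to L_{j-3}\oplus L_{j-k}\to L_j\to L_j|_C\to0.
\label{koszul}
\end{equation}
Outside $E$ it is the Koszul resolution. Near a point of $E$, either $Q^k$ or $P^3$ generates $\OO_Y(3kH)$. Accordingly, the divisor of $Q-p$ is exactly $-3H$ there, or that of $P-q$ is exactly $-kH$. One of the two multiplications is then an isomorphism for all $j$, so (\ref{koszul}) is exact everywhere. In particular $H^0(L_j)\to H^0(L_j|_C)$ is onto whenever
\begin{equation}
H^1(L_{j-3})=H^1(L_{j-k})=H^2(L_{j-k-3})=0.
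\label{vanish}
\end{equation}

For the first family, (\ref{vanish}) holds with $j=0$ and $j=1$ by the vanishing theorem, because $k\ge2$. Together with (i) this shows that
\begin{equation}
C\hbox{ is connected},\qquad \dim H^0(\OO_C(F))=2.
\label{factA}
\end{equation}

For the second family take $j=k+3$. If $G=0$, then (\ref{vanish}) follows from the vanishing theorem, (iii) and Serre duality. If $G\ne0$, then $H|_G$ is nef and big. The sheaf $L_i$ is an extension of $\OO_G(K_G+\lceil iH|_G\rceil)$ by $\OO_Y(K_Y+\lceil iH\rceil)$, so $H^1(L_i)=0$ for $i>0$. The space $H^2(L_0)$ is dual to $H^1(\OO_Y(-G))$, which vanishes by (iii) since $G$ is irreducible. So (\ref{vanish}) holds in this case too.

By adjunction $L_{k+3}|_C=\OO_C(K_C+G|_C)$, and restriction sends the form $h\,d\lambda\wedge dP\wedge dQ$ to $\pm h\,d\lambda$. Since $Q=p(\lambda)$ on $C$, conclusion (ii) gives
\begin{equation}
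H^0(K_C+G|_C)\subset\Bigl\{\frac{b(\lambda)\,d\lambda}{W}:\ b\in S_{k-1}\Bigr\}.
\label{factB}
\end{equation}
Every differential on the right vanishes at each pole of $W$, regarded as a rational section of $\OO_C((k+1)F)$.

\subsection{Derivation of the relation}
\label{sec-derive}

Let $g_C$ be the genus of $C$. If $g_C\ge2$, the canonical map has degree at most two and factors through $\lambda$ by (\ref{factB}), so $d_P=2$. If $g_C\le1$, the Riemann-Roch theorem and (\ref{factA}) give $d_P\le g_C+1$. Hence either $d_P=2$ and $g_C\ge1$, or $d_P=1$.

{\it Suppose that $d_P=2$.} The holomorphic differentials on $C$ have no common zero, so by (\ref{factB}) $W$ has no poles on $C$. They are odd under the involution of $C$ over $\PP^1$, and hence so is $W$. As $C$ is general, $W$ is odd under the involution of $\FF$ over $\C(\lambda,Q,P)$. Thus $W^2$ is a ratio of coprime weighted forms on $X$. A non-constant denominator would produce a pole on a general section of $X$. So $W^2$ is a form of weight $2k+2$, which is (\ref{special}).

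{\it Suppose that $d_P=1$.} Write $W=N/N_1$ with coprime weighted forms. An irreducible factor of $N_1$ involving $Q$ or $P$ has weight at least two, and defines a divisor $G$ with $\deg G|_C\ge2$. On $C\cong\PP^1$ there is then a non-zero element of $H^0(K_C+G|_C)$. It has a pole at a point of $G$, whereas by (\ref{factB}) it vanishes there. So $N_1$ involves neither $Q$ nor $P$. If $N_1$ is constant, (\ref{special}) holds.

If $N$ has degree at most one in $P$, write $W=\alpha P+\gamma$ with $\alpha,\gamma\in\C(\lambda)[Q]$. Then $\alpha^jW=D^jW\in A_{k+1+j}$ for all $j$. On a general line $\{t\}\times\PP^1$ the function $\alpha$ therefore has no finite poles and grows at most linearly, so $\alpha\in A_1=S_1$. By (\ref{kernel}), $\gamma\in B_{k+1}$, and (\ref{special}) holds again.

There remains the case in which $N_1$ has a root $\lambda_0\in\PP^1$ and $N$ has degree at least two in $P$. At $\lambda_0$ the equation $N=N_1W=0$ is a non-trivial relation between $Q(\lambda_0)$ and $P(\lambda_0)$, so $W(\lambda_0)=0$. Hence $W=\ell\hat P$ with $\ell\in S_1$ and $\hat P\in A_k\setminus B_k$. The number $d_{\hat P}$ is the degree of $N$ in $P$, so it exceeds one. It must equal two, and the first case applies to $\hat P$.

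Conversely, (\ref{special}) implies $P\in A_k\setminus B_k$ where $W\ne0$. We have arrived at the following result.

\begin{theorem}
\label{th-rel}
The metric of a solution of (\ref{system}) has a local Killing spinor which is not a polynomial in $\lambda$ and $Q$ if and only if the solution is special. The least valence $k$ of such a spinor is the least degree for which the solution is special. On every subdomain where $A_k\ne B_k$, some $P\in A_k$ satisfies (\ref{special}).
\end{theorem}

For $k=3$ condition (\ref{minimal}) only says that $A_2=S_2$. The bound $d_P\le2$ and the treatment of the case $d_P=2$ then apply to any pair of elements of $A_3$ with non-zero bracket in place of $Q,P$.

\subsection{Integrated form of the special solutions}

For holomorphic solutions, the differential equation in (\ref{special}) can be integrated. Locally on $M\times\PP^1$ we have $\Omega=d\eta\wedge dQ$ for some function $\eta$. Then $P$ is a function of $\lambda,Q,\eta$, and $W=P_\eta$. Consider a general point of a component of $W=0$ of multiplicity $e$.

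If this component is a graph $\eta=\eta_0(\lambda,Q)$, then $P-h(\lambda,Q)$ vanishes on it to order $e+1$ for a suitable $h$. So $e+1$ divides the order $2e$ of $R$, and $e=1$. The curve $\lambda\mapsto(\lambda,Q,P)$ is then tangent to the surface $R=0$ at a point where $R$ has non-zero gradient. Otherwise the component has an equation $\gamma(\lambda,Q)=0$, and
\begin{equation}
P\equiv h(\lambda,Q)\pmod{\gamma^e}
\label{incidence}
\end{equation}
for some function $h$. For $e=1$ this says that our curve meets a fixed curve. In total there are $k+1$ conditions, free of derivatives along $M$, on the $k+5$ coefficients of $Q$ and $P$.

Conversely, take a family of curves, parametrized by the coefficients of $Q$, along which $R=W^2\ne0$. Assume that the tangency condition or (\ref{incidence}) holds at each zero of $W$. Then $W$ divides $dP\wedge dQ$; at a tangency this follows from $2W\,dW=R_PdP+R_QdQ$. The quotient is closed and quadratic in $\lambda$, and its product with $dQ$ is zero. Comparing coefficients, we find that it has the form (\ref{Omega}). It gives a special solution wherever $\Delta\ne0$.

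For example, $R=Q^2-4\prod_{i=1}^3(P-p_i)$ with $p_i\in S_2$ corresponds to Hitchin's description \cite{hit} of the three-centre gravitational instanton.

\section{Killing vectors for an arbitrary solution}
\label{sec-kill}

By section \ref{sec-action} and theorem \ref{th-rel}, a non-zero triholomorphic Killing vector exists locally exactly when $m$ is special of degree one or two. We now assume that there is none, so that $A_2=S_2$ on every subdomain. Let $Q_1=Q,\dots,Q_\nu$ be a basis of $A_3$ modulo $S_3$. By (\ref{deriv}) every Killing vector satisfies
\begin{equation}
\xi Q_i=\rho_3(a)Q_i+\sum_{j=1}^\nu\kappa_{ij}Q_j+p_i,\qquad a\in S_2,\quad \kappa_{ij}\in\C,\quad p_i\in S_3.
\label{several}
\end{equation}

\subsection{Case of one cubic}

For $\nu=1$, equation (\ref{several}) defines an affine vector field with eight parameters,
\begin{equation}
\xi Q=aQ'-\tfrac32a'Q+\kappa Q+p,\qquad a=a_0+a_1\lambda+a_2\lambda^2.
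\label{affine}
\end{equation}
The sum of the operators $\rho_1(a)$ in $\lambda$ and in $\zeta$ annihilates $\lambda-\zeta$. Therefore $\LL_\xi\beta=(2\kappa+\rho_2^\lambda(a)+\rho_2^\zeta(a))\beta$, where the superscript shows the variable. Since $m\mapsto m[\beta]$ is injective, condition (\ref{killing}) becomes
\begin{equation}
\xi m_j+ja_0m_{j-1}+\bigl((j-1)a_1+2\kappa\bigr)m_j+(j-2)a_2m_{j+1}=0,\quad j=0,1,2.
\label{invariance}
\end{equation}

\subsection{Case of several cubics}

Let $\nu\ge2$ and let $\xi$ be any vector field satisfying (\ref{several}). Apply $\KK$ to $dQ_2\wedge dQ_1=\{Q_2,Q_1\}\Omega$. The bracket is non-zero by (\ref{kernel}), so $\KK\Omega=c\,\Omega$. The factor $c$ is independent of $\lambda$, since $\KK\Omega$ is quadratic and $\Omega$ has no zeros on $\PP^1$. Thus $\LL_\xi g=cg$, and $\xi$ is Killing if and only if it preserves the volume form $\Delta\,dt_0\wedge dt_1\wedge dt_2\wedge dt_3$.

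It remains to bound $\nu$. For each $\lambda_0\in\PP^1$, on every subdomain,
\begin{equation}
1,\ Q_1(\lambda_0),\dots,Q_\nu(\lambda_0)\ \hbox{ are linearly independent}.
\label{indep}
\end{equation}
Otherwise an element of $A_3\setminus S_3$ would vanish at $\lambda_0$, and division by a linear factor would give an element of $A_2\setminus S_2$.

Suppose that $\nu\ge3$. The Zariski closure of the image of $(\lambda,Q_1,\dots,Q_\nu)$ is an irreducible threefold. Its fibre over a general $\lambda$ is a surface in $\C^\nu$. This surface has degree at most two, by the remark after theorem \ref{th-rel} applied to two general linear combinations of the $Q_i$. By (\ref{indep}) one of its components lies in no hyperplane. Hence it is an irreducible quadric and $\nu=3$.

Let $T=0$ be its equation over $\C(\lambda)$, and put $T_l=\partial T/\partial Q_l$. From $\sum T_l\,dQ_l=0$ we get $\{Q_i,Q_j\}=\mu T_l$ for cyclic $(i,j,l)$, with $\mu\in\FF$. In a general basis, $\FF$ has degree two over $\C(\lambda,Q_1,Q_2)$. Both $\{Q_1,Q_2\}$ and $T_3$ are odd under its involution, so $\mu\in\C(\lambda,Q_1,Q_2)$.

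By section \ref{sec-derive}, $\{Q_1,Q_2\}^2$ is a polynomial of degree at most two in $Q_1,Q_2$. The same is true of $T_3^2$, which equals the discriminant of $T$ in $Q_3$. The latter is non-constant and square-free because the quadric is irreducible. It follows that $\mu\in\C(\lambda)$, and we absorb $\mu$ in $T$:
\begin{equation}
T(\lambda,Q_1,Q_2,Q_3)=0,\qquad \{Q_i,Q_j\}=T_l\quad\hbox{for cyclic }(i,j,l).
\label{quadric}
\end{equation}
Now $T_l\in A_4$, so by (\ref{indep}) it is a polynomial of weight at most four. The equation $T=0$ then shows that $T$ is a polynomial of weight at most seven. This completes the proof of the main theorem.

\begin{theorem}
\label{th-main}
Let $m$ be any holomorphic or smooth solution of (\ref{system}), and let $g$ be the metric (\ref{metric}).

(a) The metric has a non-zero triholomorphic Killing vector on some subdomain if and only if $m$ is special of degree one or two.

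(b) If $m$ is not special of degree one, two or three, the Killing vectors on any subdomain are exactly the affine fields (\ref{affine}) satisfying (\ref{invariance}).

(c) In the remaining case $\nu=\dim A_3/S_3\le3$ on every subdomain. For $\nu=1$ the conclusion of (b) holds. For $\nu=2$ the cubics satisfy (\ref{special}) with $P=Q_2$, and for $\nu=3$ they satisfy (\ref{quadric}) with $T$ of weight at most seven. For $\nu=2,3$ the Killing vectors are exactly the volume-preserving fields satisfying (\ref{several}).
\end{theorem}

In cases (b) and (c) a Killing vector is determined by $a$, so there are at most three independent ones.

\section{Example: sums of plane waves}
\label{sec-waves}

For distinct $\lambda_1,\dots,\lambda_n\in\C$ and holomorphic profiles $f_s$ of one variable, the functions
\begin{equation}
m_j=\sum_{s=1}^n\lambda_s^j\,f_s'\bigl(Q(\lambda_s)\bigr)
\label{waves}
\end{equation}
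solve the linear equations (\ref{system}). We assume that $\Delta\ne0$. Put
\[ \Pi=\prod_s(\lambda-\lambda_s),\qquad U=\sum_s\frac{\Pi}{\lambda-\lambda_s}\,f_s\bigl(Q(\lambda_s)\bigr). \]
By (\ref{Omega}), $dU\wedge dQ=\Pi\,\Omega$. Thus $U\in A_{n-1}$ and $DU=\Pi$. For $n\le3$ this already gives a triholomorphic Killing vector. For any $n$ and any Killing vector, (\ref{deriv}) yields
\begin{equation}
\{\KK U,Q\}+\{U,\KK Q\}=-a\Pi'+\tfrac n2a'\Pi.
\label{roots}
\end{equation}

\subsection{Transcendental profiles}

Let $f_s$ be transcendental and let $h$ be a Killing spinor. Take an irreducible relation between $\lambda,Q,U,h$ and set $\lambda=\lambda_s$. This gives a non-trivial relation between $Q(\lambda_s)$, $f_s(Q(\lambda_s))$ and $h(\lambda_s)$. The first two are algebraically independent, so $h(\lambda_s)$ is locally a function of $Q(\lambda_s)$. Hence all brackets vanish at $\lambda_s$.

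If there are four such profiles, (\ref{roots}) shows that $a$ has four roots, so $a=0$. For $w\in A_2$ the cubic $Dw$ also has four roots, so $w\in S_2$ by (\ref{kernel}). There is therefore no non-zero Killing vector.

\subsection{Non-rational profiles}
\label{sec-nonrat}

Let $h$ be a Killing spinor such that $Dh=b(\lambda,Q)$ is a polynomial. By (\ref{kernel}), $\Pi h-bU$ is a polynomial in $\lambda,Q$. Setting $\lambda=\lambda_s$, we see that $b(\lambda_s,\tau)f_s(\tau)$ is a polynomial in $\tau$. Consequently,
\begin{equation}
\lambda-\lambda_s\hbox{ divides }b\hbox{ whenever }f_s\hbox{ is not rational}.
\label{divides}
\end{equation}

Suppose that $m$ is special, and take (\ref{special}) with the least possible $k$. We claim that $R$ has degree at most one in $P$. This degree is at most four. The function $U/\Pi$ is algebraic over $\C(\lambda,Q,P)$ and $D(U/\Pi)=1$, so $dP/\sqrt R$ has an algebraic primitive in $P$. Such a differential is not of the first kind and has no simple poles. If the claim fails, $R$ must therefore have a root in $P$ of multiplicity at least three.

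Gauss's lemma and a count of weights then give $k\le2$. After adding an element of $S_k$ to $P$, we have $W^2=P^3R_1$ with $R_1$ of weight at most $2-k$. For $k=2$ we obtain $W/P\in A_1\setminus S_1$, contrary to the choice of $k$.

For $k=1$ we have $R_1=cP+\ell$ with $\ell\in S_1$. The root of $P$ is not constant on $M$, and $R_1$ vanishes at it because $PR_1$ is a square. So $\ell=0$, and after rescaling $DP=P^2$. The function $\chi=U/\Pi+1/P$ then satisfies $D\chi=0$, that is, $\partial_i\chi=\lambda^i\partial_0\chi$. Hence $\partial_0^j\chi=O(\lambda^{-3j})$ at infinity, while $\Pi P^{j+1}\partial_0^j\chi$ is a polynomial in $\lambda$. This polynomial vanishes for large $j$. So $\chi$ is a polynomial in the $t_i$ with coefficients in $\C(\lambda)$, which contradicts the moving pole of $1/P$. The claim is proved.

By the claim, $DW=R_P/2\in B_{k+2}$. If more than $k+2$ profiles were non-rational, (\ref{divides}) would give $DW=0$. Then $W=DP\in B_{k+1}$, and (\ref{divides}) would give $W=0$. Thus
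\begin{equation}
\hbox{at most }k+2\hbox{ profiles are non-rational}.
\label{count}
\end{equation}

Now let $\xi$ be a Killing vector of the form (\ref{affine}). By (\ref{roots}), $D(\KK U)=-a\Pi'+(\frac n2a'-\kappa)\Pi$. So (\ref{divides}) gives $a(\lambda_s)=0$ for each non-rational $f_s$, and three such profiles force $a=0$.

With six non-rational profiles, (\ref{count}) puts us in case (b) of theorem \ref{th-main}. Every Killing vector is then affine, hence triholomorphic, and hence zero by part (a).

\subsection{Five waves with a non-affine Killing vector}

Let $\lambda_s$ be the fifth roots of unity, and take $m_j=\partial_0\partial_ju$ with
\begin{equation}
u=\frac2{15}\sum_{s=1}^5\lambda_s\bigl(Q(\lambda_s)+\lambda_s^4\bigr)^{3/2}.
\label{pentagon}
\end{equation}
The profiles are $f_s(\tau)=\frac15\lambda_s\sqrt{\tau+\lambda_s^4}$. The function $\Delta=\sum_{r<s}(\lambda_r-\lambda_s)^2f_r'f_s'$ is not identically zero, since its ten terms have different monodromy.

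Here $\Pi=\lambda^5-1$ and $U(\lambda_s)^2=Q(\lambda_s)+\lambda_s^4$. So $U^2-Q-\lambda^4=\Pi P$ for a cubic $P$, and $DP=2U$. Equivalently,
\[ U^2=(Q-P)+\lambda^4+\lambda^5P,\qquad \Omega=\frac{dP\wedge d(Q-P)}{2U}. \]
The first formula identifies $M$ with an open subset of the quadric of those quartics $U$ for which the coefficient of $\lambda^4$ in $U^2$ is one.

The transformations $U(\lambda)\mapsto c^{-2}U(c\lambda)$ preserve this quadric. They send $Q-P$ to $c^{-4}(Q-P)(c\lambda)$ and $P$ to $cP(c\lambda)$, and therefore $\Omega$ to $c^{-1}\Omega(c\lambda)$. Their generator satisfies (\ref{killing}) with $a=\lambda$, and is given by
\[ \xi Q=\lambda Q'-4Q+5P. \]
By (\ref{count}) this metric has no triholomorphic Killing vector, and so by section \ref{sec-nonrat} it has no Killing vector of the form (\ref{affine}). Case (c) of theorem \ref{th-main} therefore cannot be merged with case (b).

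We collect the results of this section.

\begin{theorem}
\label{th-waves}
Let $m$ be a sum (\ref{waves}) with $\Delta\ne0$. If at least four profiles are transcendental, or at least six are not rational, the metric has no non-zero Killing vector on any open set, whatever the other profiles are. Neither number can be lowered.
\end{theorem}

The exponents in \cite{mns} are constant multiples of values $Q(\lambda_s)$, and the determinant conditions imposed there say that four of the $\lambda_s$ are distinct. A non-zero finite combination of non-constant exponentials is transcendental. So a finite exponential sum with $\Delta\ne0$ gives a metric without Killing vectors if and only if it involves at least four distinct $\lambda_s$. This proves theorems 2 and 3 of \cite{mns} for finite sums, together with their converse.

\section{Conclusions and discussion}

For the linear systems of \cite{mns}, a solution that is not invariant under an affine field gives a metric without Killing vectors, unless it is special of degree at most three. Special solutions of degree one or two always have a Killing vector. For those of degree three the question reduces to linear equations for finitely many constants, and Killing vectors that are not affine do occur. Theorem \ref{th-rel} also identifies all solutions with an additional Killing spinor of higher valence.

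Infinite sums of exponentials are solutions of (\ref{system}) wherever they converge locally uniformly, so theorem \ref{th-main} applies to them. Theorem \ref{th-waves} concerns finitely many directions $\lambda_s$ only, and we have not decided which series with infinitely many directions are special.

\end{document}
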